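\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbf A}
\newcommand{\s}{\mathscr S}
\newcommand{\V}{\mathcal V}
\newcommand{\GG}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
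\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\title{Wonderful varieties from their localizations of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple complex algebraic group. Bravi and Pezzini reduced the existence of a wonderful $G$-variety with a given spherical system to a family of primitive systems, of unbounded rank. We give a short proof of a stronger reduction, to the known systems of rank at most two. It follows, with no study of primitive cases, that every spherical system is geometrically realizable.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Lu01} Luna attached to each wonderful variety of a semisimple complex group $G$ a combinatorial datum, its {\em spherical system}. He gave axioms for such data, and conjectured that they classify wonderful varieties. Uniqueness was settled by Losev \cite{Lo09}. Existence, or {\em geometric realizability}, was first obtained for special classes of systems (\cite{Lu01,BP05,B07,BC10}). The main result of Bravi and Pezzini in \cite{BP14} reduces it, for arbitrary $G$, to the primitive systems with no quotient of higher defect. Their reduction consists of three realizability theorems: for decomposable systems, for systems with a quotient of higher defect, and for systems with a tail. The primitive systems are listed in \cite{B13} and realized one by one in \cite{BP15,BP16}. A different proof has been proposed by Cupit-Foutou \cite{C09}, who computes the tangent and obstruction spaces of an invariant Hilbert scheme.

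Here we replace the three reductions by a single one, which goes further: we build a wonderful variety from its localizations of rank at most $2$. These are supplied by the classifications of Akhiezer and Wasserman, on which \cite{BP14,BP16} also rely. Hence {\em every spherical system is geometrically realizable} (Theorem~\ref{thm:main}). This contains the reduction of \cite{BP14} and leaves no primitive case to be checked. The proof uses no result of \cite{BP14}. It also avoids Losev's theorem and the classification of reductive spherical subgroups.

The complement of the colors in a wonderful variety is an affine space $\Omega$ that can be read off from the spherical system. In \S\ref{s:action} we construct an action of $\Lie G$ on $\Omega$, with one term for each sum $\gamma$ of spherical roots. The terms involving at most two spherical roots come from the localizations, and the others are found by induction. This is possible because an obstruction of weight $\gamma$ can only occur if $\gamma$ involves at most three spherical roots. We prove this bound in a few lines in \S\ref{s:support}, and treat the case of exactly three in \S\ref{s:three} and \S\ref{s:induction}. In \S\ref{s:variety} we integrate the action.

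Several ideas come from earlier work. Bravi and Luna proposed to glue varieties of rank at most $2$ into a ``skeleton'', and asked whether it always comes from a wonderful variety (\cite[\S1.2.3]{BL11}). Obtaining the variety as an unobstructed deformation of a horospherical one is the strategy of \cite{C09}, which builds on \cite{AB05} and is the work closest to ours. We deform a different object, and only bound the weights of the cohomology instead of computing it. For model varieties, explicit deformations of the nilradical appear in \cite{Z26}. The obstruction calculus is that of \cite{NR67}, Lemma~\ref{lem:reflect} adapts Demazure's proof of Bott's theorem \cite{D76}, and (\ref{eq:VD}) is the familiar computation of the roots of a toric variety \cite{D70}.

The realizability theorems of \cite{BP14} come with descriptions of generic stabilizers, which are not part of the reduction. In \S\ref{s:defect} we deduce from existence the one for quotients of higher defect, so that \cite[Theorem~5.3.1]{BP14} is recovered in full. We do not rederive the descriptions for fiber products and tails.

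\section{Definitions}

As in \cite{BP14}, the center of $G$ acts trivially on all wonderful varieties, and we may take $G$ simply connected. We fix opposite Borel subgroups $B$, $B_-$ with common torus $T$, and call $S$ the set of simple roots, numbered as in Bourbaki. For $K\subseteq S$ we have the opposite parabolic subgroups $P_K\supseteq B$ and $P_{-K}\supseteq B_-$. Gothic letters denote Lie algebras, and $H^r$, $H^u$ are the radical and the unipotent radical of a group $H$. An element $\nu\in\IN S$ {\em contains} the simple roots that have non-zero coefficient in it; they form its support $\supp\nu$.

\subsection{Spherical systems}

A smooth complete $G$-variety is {\em wonderful of rank $r$} if its orbit closures are the partial intersections of $r$ smooth prime $G$-divisors with normal crossings.

\begin{definition}
A {\em spherical $G$-system} $\s=(S^p,\Sigma,\A)$ consists of a subset $S^p\subseteq S$, a linearly independent\footnote{This is the convention of \cite{BP16}. If one only forbids proportional elements, as in \cite{BL11}, independence follows from Theorem~\ref{thm:low}, because two distinct spherical roots of a wonderful variety have non-positive scalar product \cite{Br90}.} subset $\Sigma\subset\IN S$, and a finite set $\A$ with a pairing $c\colon\Z\A\times\Z\Sigma\to\Z$, such that for all $\sigma\in\Sigma$:
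\begin{itemize}
\item[(A1)] $c(D,\sigma)\leq1$ for $D\in\A$, with equality only if $\sigma\in S$;
\item[(A2)] for $\alpha\in\Sigma\cap S$, the set $\A(\alpha)=\{D\mid c(D,\alpha)=1\}$ has two elements $D^\pm_\alpha$, and $c(D_\alpha^+,\sigma)+c(D_\alpha^-,\sigma)=\pair\sigma\alpha$;
\item[(A3)] the sets $\A(\alpha)$ cover $\A$;
\item[($\Sigma1$)] if $\alpha\in S$ and $2\alpha\in\Sigma\setminus\{\sigma\}$, then $\pair\sigma\alpha$ is even and non-positive;
\item[($\Sigma2$)] if $\alpha,\beta\in S$ are orthogonal and $\alpha+\beta\in\Sigma$, then $\pair\sigma\alpha=\pair\sigma\beta$;
\item[(S)] $S^p$ and $\sigma$ are the invariants of a wonderful $G$-variety of rank $1$.
\end{itemize}
\end{definition}

We fix $\s$ and write $I=S^p$, $P=P_I$, $P_-=P_{-I}$, $L=P\cap P_-$ and $U=P^u$. The group $P$ acts on $U=P/L$. The {\em length} $\ell(\gamma)$ of $\gamma=\sum n_\sigma\sigma\in\IN\Sigma$ is the number of non-zero $n_\sigma$. The {\em localization} of $\s$ in $\Gamma\subseteq\Sigma$ is the system $\s_\Gamma=(I,\Gamma,\A_\Gamma)$, where $\A_\Gamma$ is the union of the $\A(\alpha)$ for $\alpha\in\Gamma\cap S$.

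The pairs allowed by (S) are listed in \cite[\S1.1.6]{BL11}. We need three facts about $\sigma\in\Sigma$, all visible on that list.
\begin{itemize}
\item[(R1)] $\sigma$ is orthogonal to $I$, and its support is connected unless $\sigma$ is a sum of two orthogonal simple roots.
\item[(R2)] $\sigma$ is not the highest root of a subdiagram of type $\mathsf C_n$, $n\geq2$.
\item[(R3)] If $\alpha\in S$ is orthogonal to $I$ and $\pair\sigma\alpha>0$, then $\sigma$ is $\alpha$, $2\alpha$, or $\alpha+\zeta$ with $\zeta\in S\setminus I$.
\end{itemize}

\subsection{Wonderful varieties}\label{s:wonderful}

Suppose that $\s$ is {\em geometrically realizable}, i.e.\ is the spherical system of a wonderful variety $X$. We recall some standard facts, see \cite{BLV86,Lu01} and \cite[\S\S1.1, 1.2]{BL11}.

The closed orbit of $X$ is $G/P_-$, and the prime $G$-divisors $D^\sigma$ are indexed by $\Sigma$. The other prime $B$-divisors are the {\em colors}; they are $P$-stable and form a basis of $\mathrm{Pic}\,X$. Their complement $X^\circ$ meets every orbit and is $P$-isomorphic to $U\times\C^\Sigma$. The coordinate $t_\sigma$ of $\C^\Sigma$ is a $P$-eigenvector of weight $-\sigma$, is an equation of $D^\sigma\cap X^\circ$, and has order $-c(D,\sigma)$ along $D\in\A$.

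A simple root $\alpha$ {\em moves} the colors that are not $P_{\{\alpha\}}$-stable. It moves none if $\alpha\in I$, the two colors $D^\pm_\alpha$ if $\alpha\in\Sigma$, and otherwise one color, which is not in $\A$. Two roots of the last kind move the same color exactly when they are orthogonal and their sum is in $\Sigma$.

A line bundle on $X$ has a unique $G$-linearization and, up to a scalar, a unique rational section $s$ that is invertible on $X^\circ$. It is a $P$-eigenvector. If $\chi$ is its weight, then $\pair\chi\alpha$ is the sum of the orders of $s$ along the colors moved by $\alpha$, doubled if $2\alpha\in\Sigma$. Recording $\chi$ and the orders along $\A$, we therefore identify $\mathrm{Pic}\,X$ with the set of the following pairs.

\begin{definition}
An {\em admissible pair} $(\chi,a)$ for $\s$ is a character $\chi$ of $P$ with a map $a\colon\A\to\Z$, such that $\pair\chi\alpha$ equals $a(D_\alpha^+)+a(D^-_\alpha)$ if $\alpha\in\Sigma$, is even if $2\alpha\in\Sigma$, and equals $\pair\chi\beta$ if $\alpha\perp\beta$ and $\alpha+\beta\in\Sigma$. We call $\chi$ {\em regular} if $\pair\chi\alpha>0$ for all $\alpha\in S\setminus I$.
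\end{definition}

The bundle $\mathcal O(D^\sigma)$ corresponds to $(\sigma,c(-,\sigma))$. By the axioms, this pair is admissible whether or not $\s$ is realizable.

The subvariety $X_\Gamma=\bigcap_{\sigma\notin\Gamma}D^\sigma$ is wonderful with system $\s_\Gamma$, and restricting a line bundle to it amounts to restricting $a$ to $\A_\Gamma$. Indeed, let $\alpha\in\Gamma\cap S$. By the formula for $\pair\chi\alpha$, the restriction of a color $D$ involves exactly one color moved by $\alpha$, with multiplicity one, if $D=D^\pm_\alpha$, and none otherwise. Restricting $\mathcal O(D^\alpha)$ shows that $D_\alpha^+$ and $D^-_\alpha$ give different colors. This is how the sets $\A(\alpha)$ of $X$ and $X_\Gamma$ are identified.

Finally, let $s$ be a rational section of a linearized line bundle which is a $P$-eigenvector of regular weight $\chi$. Where $s$ is invertible, the functions $\xi s/s$ ($\xi\in\g$) define a $P$-morphism to $\chi+\fp^\perp\subset\g^*$, which is a $P$-orbit with stabilizer $L$ (\cite[\S2]{Kn94}). We regard it as a $P$-morphism $\pi_s$ with values in $U$.

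\subsection{Systems of low rank}

The only existence result that we use is the following. It is also the starting point of \cite[\S1.2]{BP16}; the systems concerned are listed in \cite[Appendix~A]{B13}.

\begin{theorem}[\cite{A83,W96}]\label{thm:low}
Spherical systems with $|\Sigma|\leq2$ are geometrically realizable. A wonderful variety of rank $1$ is determined by its system. If its spherical root is a simple root $\alpha$, it is parabolically induced from $\PP^1\times\PP^1$, and so has a $G$-automorphism exchanging $D^+_\alpha$ and $D^-_\alpha$.
\end{theorem}

\section{Weights of the obstructions}

\subsection{The support of a weight}\label{s:support}

Put $\fn=\Lie B_-^u$. For a finite-dimensional $B_-$-module $E$, let $H^i(E)_\gamma$ be the part of $T$-weight $\gamma$ of $H^i(E)=H^i(\fn,E)$. By Kostant's theorem \cite{Ko61}, the weights of $H^i(\C)$ are the $\rho-w\rho$, where $\rho$ is the half-sum of the positive roots and $w$ has length $i$ in the Weyl group. They lie in $\IN S$ and contain at most $i$ simple roots; for $i=1$ they are the simple roots. Filtering $E$, we see that a weight of $H^i(E)$ is the sum of a weight of $E$ and a weight of $H^i(\C)$.

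For $K\subseteq S$ consider the $P_{-K}$-module $M_K=\g/[\fp_{-K},\fp_{-K}]$. Its non-zero weights are the positive roots $\delta$ with $\supp\delta\not\subseteq K$. For such $\delta$ the image of $[\g_{-\delta},\g_\delta]$ in $M_K$ is not zero, hence
\begin{equation}\label{eq:H0}
H^0(M_K)_\delta=0\quad\text{for all }\delta\neq0.
\end{equation}
For $\alpha\in S$, let $R_{K,\alpha}$ be the kernel of the surjection $M_K\to M_{K\cup\{\alpha\}}$.

\begin{lemma}\label{lem:reflect}
Suppose that $H^i(M_K)_\gamma\neq0$, and let $\alpha\in S$ satisfy $m=\pair\gamma\alpha>0$. Then one of the following holds.
\begin{itemize}
\item[(a)] $H^i(R_{K,\alpha})_\gamma\neq0$. In this case $\gamma=\delta+\mu$, where $\mu$ is a weight of $H^i(\C)$, and $\delta$ is zero or a positive root supported in $K\cup\{\alpha\}$.
\item[(b)] $m\geq2$ and $H^{i-1}(M_{K\cup\{\alpha\}})_{\gamma-(m-1)\alpha}\neq0$.
\end{itemize}
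Moreover, $\gamma$ contains at most $i$ simple roots outside $K\cup\{\alpha\}$. Consequently, every weight of $H^i(M_K)$ contains at most $i+1$ simple roots outside $K$.
\end{lemma}

\begin{proof}
If (a) fails then $H^i(E)_\gamma\neq0$ for $E=M_{K\cup\{\alpha\}}$. Write $\fn=\g_{-\alpha}\oplus\fn'$, where $\fn'$ is the nilradical of $\fp_{-\{\alpha\}}$. The spaces $F^j=H^j(\fn',E)$ are modules over the Levi subgroup of $P_{-\{\alpha\}}$, and the Hochschild--Serre spectral sequence gives exact sequences
\[
0\to H^1(\g_{-\alpha},F^{j-1})\to H^j(E)\to H^0(\g_{-\alpha},F^j)\to0.
\]
The weights on the right are the lowest weights of $F^j$, so $\gamma$ is not among them. The weights on the left are the highest weights of $F^{j-1}$ increased by $\alpha$. Thus $\gamma-\alpha$ is a highest weight of $F^{i-1}$, and $m\geq2$. The corresponding lowest weight is $s_\alpha(\gamma-\alpha)=\gamma-(m-1)\alpha$, and the sequence for $j=i-1$ gives (b).

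The last two assertions follow together by induction on $i$. The first is clear in case (a), and in case (b) it follows from the second for $i-1$. It implies the second, because a non-zero element of $\IN S$ is positive on some simple coroot.
\end{proof}

Let $P_0\subseteq P_-$ be the common kernel of the characters $\sigma\in\Sigma$, and put $M=\g/\fp_0$.

\begin{corollary}\label{cor:length}
If $\gamma\in\IN\Sigma$ and $H^i(M)_\gamma\neq0$, then $\ell(\gamma)\leq|\supp\gamma\setminus I|\leq i+1$.
\end{corollary}

\begin{proof}
The module $M$ is the quotient of $M_I$ by a trivial module. So $\gamma$ is a weight of $H^i(M_I)$ or of $H^{i+1}(\C)$, whence the second inequality. Put $J=\supp\gamma\setminus I$. The rational combinations of $\supp\gamma$ orthogonal to $I\cap\supp\gamma$ form a space of dimension $|J|$, and the spherical roots occurring in $\gamma$ are independent vectors in it.
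\end{proof}

On this space the coefficients of the roots of $J$ form a system of coordinates, and so do the coroots of $J$.

\subsection{Weights of length three}\label{s:three}

\begin{proposition}\label{prop:three}
Let $\gamma\in\IN\Sigma$ satisfy $\ell(\gamma)\geq3$, and $\pair\gamma\alpha\leq0$ for all $\alpha\in\Sigma\cap S$. Then $H^2(M)_\gamma=0$.
\end{proposition}

\begin{proof}
Suppose not. By Corollary~\ref{cor:length} we have $\gamma=n_1\sigma_1+n_2\sigma_2+n_3\sigma_3$ with $n_i>0$, the set $J$ has three elements, and the $\sigma_i$ are a basis of the space above. So their coefficient vectors on $J$ are independent, and the coroots of $J$ are independent on $\Z\Sigma$. By ($\Sigma2$) and (R1), each $\sigma_i$ has connected support. We will often use that if $\nu\in\IN S$ is orthogonal to $I$, then $\nu$ contains every root of $I$ adjacent to its support.

Cochains of weight $\gamma$ involve only roots supported in $\supp\gamma$. Consider the semisimple subalgebra with these roots. By the independence of the coroots, the corresponding part of $M$ is the direct sum of its module $M_{I\cap\supp\gamma}$ and of a trivial module. Since $H^2(\C)_\gamma=0$, we may assume that $S=\supp\gamma=I\sqcup J$ and $M=M_I$.

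Let $\alpha$ be any simple root with $m=\pair\gamma\alpha>0$. Then $\alpha\in J$ and $\alpha\notin\Sigma$. Put $K=I\cup\{\alpha\}$.

\smallskip\noindent
{\em Step 1: case} (a) {\em of Lemma~\ref{lem:reflect} does not occur.} Otherwise $\gamma=\delta+\mu$, where $\supp\mu=J\setminus\{\alpha\}$ and $\delta$ is a root with support $K$. In particular $K$ is connected. If $K$ were orthogonal to $\supp\mu$, the K\"unneth formula would give $H^2(R_{I,\alpha})_\gamma=H^0(R_{I,\alpha})_\delta\otimes H^2(\C)_\mu$, which is zero by (\ref{eq:H0}). So the integers
\[
\pair\delta\xi=\pair\gamma\xi+|\pair\mu\xi|\qquad(\xi\in K)
\]
are non-negative, with sum at least $m+1\geq2$. A dominant root is a fundamental weight, except for the highest roots $\omega_1+\omega_n$ of $\mathsf A_n$ ($n\geq1$) and $2\omega_1$ of $\mathsf C_n$ ($n\geq2$). Thus $\delta$ is one of these, and the sum is $2$. It follows that exactly one $\zeta\in J\setminus\{\alpha\}$ is adjacent to $K$, and that $\zeta$ has coefficient $1$ in $\gamma$.

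A root $\sigma_i$ containing $\alpha$ contains all of $K$. As $\delta$ has a coefficient equal to $1$, there is only one such root, say $\sigma_1$. Suppose that its support is $K$. Then $\sigma_1=\delta$: in type $\mathsf A_n$ because all coefficients of $\delta$ are $1$, in type $\mathsf C_n$ because both are orthogonal to $I$ and have the same last coefficient. Type $\mathsf C_n$ is excluded by (R2), and in type $\mathsf A_n$ orthogonality to $I$ forces $\sigma_1=\alpha$, which is excluded too. Hence $\sigma_1$ contains $\zeta$. Now $\sigma_2$ and $\sigma_3$ contain neither $\alpha$ nor $\zeta$, against their independence on $J$.

\smallskip\noindent
{\em Step 2: a second application of the lemma.} By Step~1 we have $m\geq2$ and $H^1(M_K)_\eta\neq0$, where $\eta=\gamma-(m-1)\alpha$. Let $\beta$ be any simple root with $\pair\eta\beta>0$. Since $\eta$ contains two simple roots outside $K$, Lemma~\ref{lem:reflect} gives $\beta\notin K$. In particular $\alpha$ is orthogonal to $I$, because a neighbor of $\alpha$ in $I$ could be taken as $\beta$. Write $J=\{\alpha,\beta,\eps\}$. For $\eta$ and $\beta$, case (b) is ruled out by (\ref{eq:H0}). So
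\[
\eta=\delta+\eps,\qquad\text{with $\delta$ a positive root not containing $\eps$.}
\]
Thus $\eps$ has coefficient $1$ in $\gamma$. We may assume that $\sigma_3$ is the only $\sigma_i$ containing $\eps$, and then $n_3=1$.

\smallskip\noindent
{\em Step 3: $2\alpha$ is $\sigma_1$ or $\sigma_2$.} Suppose not. By (R3), if $\pair{\sigma_i}\alpha>0$ then $\sigma_i$ is $\alpha+\beta$ or $\alpha+\eps$, and $\pair{\sigma_i}\alpha=1$. As $m\geq2$, we may assume $\sigma_1=\alpha+\beta$. Then $\beta$ is orthogonal to $I$, so $\sigma_2$ and $\delta$ are supported in $\{\alpha,\beta\}$, and $\sigma_2\in\{\beta,2\beta\}$ by (R3). Therefore $2\leq m\leq n_1-1+\pair{\sigma_3}\alpha$, and the coefficient of $\beta$ in $\delta$ is at least
\[
n_1+1\geq4-\pair{\sigma_3}\alpha\geq3.
\]
This forces $\{\alpha,\beta\}$ to be of type $\mathsf G_2$, and $\sigma_3=\alpha+\eps$. But a subdiagram of type $\mathsf G_2$ has no neighbor.

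\smallskip
From now on $\sigma_1=2\alpha$. Then $\sigma_2$ contains $\beta$, and $\alpha^\vee$ is even on $\Sigma$ by ($\Sigma1$).

\smallskip\noindent
{\em Step 4: the case $\pair\eta\eps>0$.} Step~2 applies with $\beta$ and $\eps$ exchanged, so both have coefficient $1$ in $\gamma$. If $\beta$ were orthogonal to $\alpha$, then $\pair\gamma\beta$ would be positive, hence at least $2$ by Step~1. This would make $\beta$ an isolated vertex of $S$, and so one of the $\sigma_i$, against the hypothesis on $\gamma$. Hence $\beta$ is adjacent to $\alpha$, and likewise $\eps$. But $\pair\beta\alpha\equiv\pair{\sigma_2}\alpha$ and $\pair\eps\alpha\equiv\pair{\sigma_3}\alpha$ modulo $2$. So two double edges meet at $\alpha$, which is absurd.

\smallskip\noindent
{\em Step 5: the case $\pair\eta\eps\leq0$.} Here $\pair\delta\eps\leq-2$, so $\eps$ is short and $\eta=s_\delta\eps$ is a short root. Then the even integer $\pair\eta\alpha=2-m$ has absolute value at most $1$. Hence $m=2$ and $\gamma=\eta+\alpha$. Since $\sigma_1=2\alpha$, the root $\eta$ contains $\alpha$, so its support is $S$. Thus $S$ is connected and not of type $\mathsf G_2$, which gives $\pair\eta\eps=0$.

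So $\eta$ is the dominant short root, it is orthogonal to $S\setminus\{\beta\}$, and it has coefficient $1$ at the short root $\eps$. This excludes $\mathsf F_4$. It leaves $(\beta,\eps)=(\alpha_1,\alpha_n)$ in $\mathsf B_n$, and $(\beta,\eps)=(\alpha_2,\alpha_1)$ in $\mathsf C_n$. In both cases $K$ is connected, so $I=\emptyset$ and $n=3$. Then $\pair\beta\alpha=-1$, and $\gamma-2\alpha$ is $\beta+\eps$ in $\mathsf B_3$ and $2\beta+\eps$ in $\mathsf C_3$. By parity $\sigma_2=2\beta$. So the type is $\mathsf C_3$ and $\sigma_3=\eps$, and $\pair\eps\beta=-1$ contradicts ($\Sigma1$).
\end{proof}

\section{From the spherical system to an action of the Lie algebra}\label{s:action}

\subsection{Vector fields}

Let $\Omega=U\times\C^\Sigma$ be the part of the vector bundle $G\times_{P_-}\C^\Sigma$ lying over the open cell $U\subset G/P_-$. Put $\Omega_\Gamma=U\times\C^\Gamma$ for $\Gamma\subseteq\Sigma$, and $t^\gamma=\prod t_\sigma^{n_\sigma}$ for $\gamma=\sum n_\sigma\sigma$. The vector fields on $\Omega$ tangent to all the hyperplanes $t_\sigma=0$ form a graded Lie algebra
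\[
\V=\bigoplus_{\gamma\in\IN\Sigma}\V_\gamma,\qquad \V_\gamma=t^\gamma\V_0,\qquad \V_0=\mathrm{Der}\,\C[U]\oplus\bigoplus_{\sigma\in\Sigma}\C[U]\,t_\sigma\partial_\sigma,
\]
where $\partial_\sigma=\partial/\partial t_\sigma$. The action of $G$ on the bundle gives a homomorphism $\theta_0\colon\g\to\V_0$, which makes each $\V_\gamma$ a $\g$-module.

For $D\in\A$, let $\V^D\subseteq\V$ be the graded subalgebra of the fields that preserve the ring
\[
\mathcal R_D=\C[U]\otimes\C[\,t^\nu\mid\nu\in\Z\Sigma,\ c(D,\nu)\leq0\,].
\]
With $\partial_D=\sum_\sigma c(D,\sigma)t_\sigma\partial_\sigma$, we have
\begin{equation}\label{eq:VD}
\V^D_\gamma=\begin{cases}\V_\gamma&\text{if }c(D,\gamma)\leq0,\\ \C[U]\,t^\gamma\partial_D&\text{if }c(D,\gamma)=1,\\ 0&\text{if }c(D,\gamma)\geq2.\end{cases}
\end{equation}
Indeed, if $c(D,\gamma)>0$, the condition on a field of degree $\gamma$ is that it kill $\C[U]$ and the $t^\nu$ with $-c(D,\gamma)<c(D,\nu)\leq0$.

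For a $\g$-module $F$, let $C^i(F)=\Hom_\fp(\bigwedge^i(\g/\fp),F)$ be the complex of relative cochains, with cohomology $H^i(\g,\fp;F)$.

\begin{lemma}\label{lem:vanish}
We have $C^1(\V_\gamma)=0$ for all but finitely many $\gamma$. If $\ell(\gamma)\geq3$, then:
\begin{enumerate}
\item $H^1(\g,\fp;\V_\gamma)=0$;
\item $H^2(\g,\fp;\V_\gamma)=0$ if $c(D,\gamma)\leq0$ for all $D\in\A$;
\item $H^2(\g,\fp;\V^D_\gamma)=0$ if $c(D,\gamma)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open orbit of the bundle is $G/P_0$. Hence $\V_\gamma$ is the space of sections over $U$ of the homogeneous bundle on $G/P_-$ with fiber $E\otimes\C_{-\gamma}$, where $E=M$. If $c(D,\gamma)=1$, the same holds for $\V^D_\gamma$, with $E$ a line in the trivial submodule $\fp_-/\fp_0$ of $M$.

As a $P$-module, such a space of sections is induced from $L$. By Frobenius reciprocity, restriction of cochains to $\fu_-=\Lie P_-^u$ and evaluation at the base point give an isomorphism of its complex with $\Hom_L(\bigwedge^\bullet\fu_-,E\otimes\C_{-\gamma})$. The first assertion follows. The cohomology is $\Hom_L(\C_\gamma,H^i(\fu_-,E))$, and this equals $H^i(E)_\gamma$ by the Hochschild--Serre spectral sequence. Indeed, by Kostant's theorem a character $\gamma$ of $L$ is a weight of $H^j(\fn\cap\fl,F)$, for a simple $L$-module $F$, only when $j=0$ and $F=\C_\gamma$.

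Now (1) is Corollary~\ref{cor:length}, and (2) follows from (A2) and Proposition~\ref{prop:three}. Part (3) holds because $\gamma$ contains at least three simple roots, so that $H^2(\C)_\gamma=0$.
\end{proof}

Let $\GG$ be the group of the automorphisms $(u,t)\mapsto(u\exp\varphi(t),t)$ of $\Omega$, where $\varphi\colon\C^\Sigma\to\fu$ is polynomial and $L$-equivariant. It is unipotent, commutes with $P$, and has Lie algebra $\bigoplus_{\gamma\neq0}C^0(\V_\gamma)$.

\begin{definition}
Let $N\subseteq\IN\Sigma$ be a non-empty set that contains $\gamma$ whenever it meets $\gamma+\IN\Sigma$. An {\em $N$-action} is a homomorphism of Lie algebras
\[
\theta=\sum_{\gamma\in N}\theta_\gamma\colon\g\to\V\Big/\bigoplus_{\gamma\notin N}\V_\gamma
\]
whose term of degree zero is $\theta_0$ and whose other terms vanish on $\fp$.
\end{definition}

These other terms belong to $C^1(\V_\gamma)$. The group $\GG$ acts on $N$-actions. For $v\in C^0(\V_\gamma)$ with $\gamma\neq0$, the operator $\exp(\mathrm{ad}\,v)$ replaces $\theta_\gamma$ by $\theta_\gamma-dv$, and changes only terms with degree in $\gamma+\IN\Sigma$. We say that $\theta$ is {\em $D$-regular} if some $\GG$-translate of $\theta$ has all its terms in $\V^D$.

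\subsection{The terms of length at most two}\label{s:skeleton}

In this subsection $\Gamma$ runs over the subsets of $\Sigma$ with at most two elements, and $N_2$ is the union of the monoids $\IN\Gamma$. By Theorem~\ref{thm:low} we can choose wonderful varieties $Y_\Gamma$, with identifications of their systems with $\s_\Gamma$, and embeddings $Y_\emptyset\subset Y_{\{\sigma\}}\subset Y_{\{\sigma,\tau\}}$. Using the automorphism in that theorem, we make the embeddings respect the labels $D^\pm_\sigma$ when $\sigma\in S$. We scale the functions $t_\sigma$ on the $Y_\Gamma^\circ$ so that they agree under restriction.

\begin{proposition}\label{prop:skeleton}
There exist an $N_2$-action $\theta$, which is $D$-regular for all $D\in\A$, and isomorphisms $Y_\Gamma^\circ\cong\Omega_\Gamma$, compatible with the embeddings, under which $\g$ acts on $\Omega_\Gamma$ through $\theta$.
\end{proposition}

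\begin{proof}
By \S\ref{s:wonderful}, an admissible pair for $\s$ gives a line bundle with a rational section on each $Y_\Gamma$, compatibly with restriction. Let $(\mathcal L_\sigma,s_\sigma)$ come from the pair $(\sigma,c(-,\sigma))$. Let $E_\Gamma$ be the total space of $\bigoplus_{\sigma\notin\Gamma}\mathcal L_\sigma$ over $Y_\Gamma$, and for $\sigma\notin\Gamma$ let $t_\sigma$ be the fiber coordinate relative to $s_\sigma$. For every $\sigma\in\Sigma$, the function $t_\sigma$ on $E_\Gamma$ has order $-c(D,\sigma)$ along the inverse image of $D\in\A_\Gamma$, and
\[
\xi t_\sigma=-(\xi s_\sigma/s_\sigma)\,t_\sigma\qquad(\xi\in\g).
\]
For $\sigma\in\Gamma$ the formula holds because $t_\sigma s_\sigma$ is an invariant section of $\mathcal O(D^\sigma)$.

Let $s$ be the section given by an admissible pair of regular weight; examples are given below. The map $(\pi_s,t)$ is a morphism of $U$-torsors over $\C^\Sigma$. So it is a $P$-isomorphism from the part of $E_\Gamma$ over $Y^\circ_\Gamma$ to $\Omega$, and it sends the zero section to $\Omega_\Gamma$. The action of $\g$ on $E_\Gamma$ thus becomes a homomorphism $\g\to\bigoplus_{\gamma\in\IN\Gamma}\V_\gamma$. Its coefficients are the functions $\xi(\psi\circ\pi_s)$, for $\psi\in\C[U]$, and $-\xi s_\sigma/s_\sigma$ on $Y_\Gamma^\circ$, all of which are compatible with restriction. Hence the term of degree $\gamma$ is the same for all $\Gamma$ with $\gamma\in\IN\Gamma$, and $\Gamma=\emptyset$ gives $\theta_0$. These terms form an $N_2$-action $\theta^s$.

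For another such section $s'$ we have $\pi_{s'}=\pi_s\exp\varphi_\Gamma(t)$ on $Y^\circ_\Gamma$, with compatible $L$-equivariant maps $\varphi_\Gamma\colon\C^\Gamma\to\fu$. Collecting their monomials, we get an $L$-equivariant map on $\C^\Sigma$ that extends them all. So $\theta^{s'}\in\GG\theta^s$, and it remains to find, for each $D\in\A$, an $s$ such that $\theta^s$ has its terms in $\V^D$.

Put $a(D)=0$, and $a=1$ on the rest of $\A$. Let $\pair\chi\alpha$ be $0$ for $\alpha\in I$, be $a(D_\alpha^+)+a(D_\alpha^-)$ for $\alpha\in\Sigma$, and be $2$ otherwise. Then $\chi$ is regular. The pair $(\chi,a)$ is admissible, because by (A1) and (A2) a simple root $\alpha$ as in ($\Sigma1$) or ($\Sigma2$) is not in $\Sigma$. (If $\A=\emptyset$, the same recipe provides the section needed above.)

If $D\notin\A_\Gamma$, then $c(D,-)\leq0$ on $\Gamma$ and there is nothing to check in the degrees $\IN\Gamma$. If $D\in\A_\Gamma$, remove from $E_\Gamma$ the prime $G$-divisors and the inverse images of the colors other than $D$. We obtain a $P$-stable open set $E'$, the union of $U\times(\C^*)^\Sigma$ and of one divisor lying over $D$. Since $a(D)=0$, the map $\pi_s$ is regular on $E'$, and so $\C[E']=\C[U]\otimes\C[E']^U$. The second factor is spanned by the $t^\nu$ of non-negative order along that divisor. Thus $\mathcal R_D=\C[E']$, and this ring is stable under $\g$.
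\end{proof}

\subsection{The remaining terms}\label{s:induction}

\begin{proposition}\label{prop:action}
The $N_2$-action of Proposition~\ref{prop:skeleton} extends to an $\IN\Sigma$-action $\theta\colon\g\to\V$.
\end{proposition}

\begin{proof}
We add the elements of $\IN\Sigma\setminus N_2$ one at a time, in order of non-decreasing height. Let $\theta$ be an $N$-action and $\gamma$ the next element. Suppose that for each $D\in\A$ we have $g_D\in\GG$ such that $g_D\theta$ has its terms in $\V^D$. The term of degree $\gamma$ of $[\theta\xi,\theta\xi']-\theta[\xi,\xi']$ vanishes for $\xi\in\fp$, and is a cocycle by the Jacobi identity. So it lies in $C^2(\V_\gamma)$. It is a coboundary if and only if $\theta$ extends to $N\cup\{\gamma\}$, and two extensions differ by a cocycle in $C^1(\V_\gamma)$.

If $c(D,\gamma)>0$, the cocycle attached to $g_D\theta$ lies in $C^2(\V^D_\gamma)$. By Lemma~\ref{lem:vanish}(3), $g_D\theta$ then has an extension $\theta^D$ with terms in $\V^D$, and $g_D^{-1}\theta^D$ extends $\theta$. If there is no such $D$, then $\theta$ extends by Lemma~\ref{lem:vanish}(2). In either case we fix an extension $\theta'$.

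We check that $\theta'$ is $D$-regular for every $D$. If $c(D,\gamma)\leq0$, then $g_D$ still works, by (\ref{eq:VD}). Otherwise $g_D\theta'-\theta^D$ is a cocycle in $C^1(\V_\gamma)$. By Lemma~\ref{lem:vanish}(1) it equals $dv$ with $v\in C^0(\V_\gamma)$, and then $\exp(\mathrm{ad}\,v)g_D\theta'=\theta^D$.

This defines all the terms $\theta_\gamma$, and by Lemma~\ref{lem:vanish} only finitely many are non-zero.
\end{proof}

\section{From the action to the wonderful variety}\label{s:variety}

\subsection{Finite vectors}

Let $\g$ act on $\Omega$ through $\theta$. The $\C[\Omega]$-module $\V$ has a basis contained in $\theta(\fp)$. Let $f$ be the exterior product of this basis, a generator of the top exterior power of $\V$. By Lie derivative, $\g$ acts by derivations on the graded ring $\C[\Omega][f]$. The element $f$ is a $P$-eigenvector whose weight $\kappa$ is the sum of the roots of $U$, and is therefore regular. It lies in the image of $\bigwedge^{\dim\Omega}\g$, so it is {\em $\g$-finite}, i.e.\ it generates a finite-dimensional $\g$-module.

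Let $|\Gamma|\leq2$, and let $\mathcal T_\Gamma$ be the bundle of the vector fields on $Y_\Gamma$ tangent to the $G$-divisors. The restriction of $\V$ to $\Omega_\Gamma$ is an extension of $\mathcal T_\Gamma$ by a trivial bundle, with the $\g$-invariant basis $t_\sigma\partial_\sigma$ ($\sigma\notin\Gamma$). Hence $f$ restricts to a section $f_\Gamma$ of $\det\mathcal T_\Gamma$. This section is a product of vector fields coming from $\fp$. So it is regular on $Y_\Gamma$, and it vanishes on the colors because they are $P$-stable.

\begin{lemma}\label{lem:finite}
For every $\psi\in\C[\Omega]$, the element $\psi f^k$ is $\g$-finite for all large $k$.
\end{lemma}

\begin{proof}
The functions with this property form a subalgebra. It contains the functions $\xi f/f$, which define a $P$-morphism $\pi_f\colon\Omega\to U$ as in \S\ref{s:wonderful}. Since $(\pi_f,t)$ is an automorphism of $\Omega$, it is enough to treat $\psi=t_\sigma$.

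For large $k$, the element $v=t_\sigma f^k$ is a highest weight vector of dominant weight $k\kappa-\sigma$. For $\alpha\in S$ take $0\neq y_\alpha\in\g_{-\alpha}$, and put $p=\pair{k\kappa-\sigma}\alpha+1$. By the usual presentation of simple modules, $v$ is $\g$-finite if and only if all the vectors $y_\alpha^pv$ vanish. This is clear for $\alpha\in I$, so let $\alpha\notin I$; then $p$ grows with $k$. The vector $y_\alpha^pv$ is always killed by $\Lie B^u$. Hence it is zero unless $\sigma+p\alpha\in\IN\Sigma$, in which case
\[
y_\alpha^pv=b\,t^{\sigma+p\alpha}f^k,\qquad b\in\C.
\]
For large $p$ this case requires $\alpha$ to be a non-negative combination of elements of $\Sigma$, and so to be proportional to a single $\tau\in\Sigma$. We can then compute $b$ on $\Omega_\Gamma$, where $\Gamma=\{\sigma,\tau\}$. For large $k$, the section $t_\sigma f_\Gamma^k$ is regular on the complete variety $Y_\Gamma$, and is therefore $\g$-finite. Hence $b=0$.
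\end{proof}

\subsection{Geometric realizability}

\begin{theorem}\label{thm:main}
Every spherical $G$-system is geometrically realizable.
\end{theorem}

\begin{proof}
We may assume $\Sigma\neq\emptyset$.

\smallskip\noindent
{\em Step 1: the variety.} By Lemma~\ref{lem:finite}, for some $k>0$ there is a finite-dimensional $\g$-module $W\subset\C[\Omega]f^k$ containing $f^k$ and its products with a set of generators of $\C[\Omega]$. It is a $G$-module. The kernel of $\mathrm{Sym}\,W\to\C[\Omega][f]$ defines a $G$-stable subvariety of $\PP(W^*)$. Its open subset $f^k\neq0$ is $\Omega$, and $\g$ acts there through $\theta$. Put $X=G\,\Omega$. This is a smooth variety on which the center of $G$ acts trivially.

The closures $D^\sigma$ in $X$ of the hyperplanes $t_\sigma=0$ are $G$-stable, because $\theta(\g)\subset\V$. They are smooth with normal crossings, since this holds on $\Omega$. The closures of the $P$-orbits of $\Omega$ are the $\Omega_\Gamma$. So the closures of the $G$-orbits of $X$ are the sets $G\,\Omega_\Gamma=\bigcap_{\sigma\notin\Gamma}D^\sigma$.

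If $|\Gamma|\leq2$, the isomorphism $Y_\Gamma^\circ\cong\Omega_\Gamma$ commutes with $\g$, so it is $G$-equivariant as a birational map. The translates of these open sets cover $Y_\Gamma$ and $G\,\Omega_\Gamma$. Hence $G\,\Omega_\Gamma\cong Y_\Gamma$, compatibly with the embeddings chosen in \S\ref{s:skeleton}.

\smallskip\noindent
{\em Step 2: completeness.} Let $W'\subseteq W$ be the simple module generated by $f^k$. The linear projection $q\colon X\to\PP(W'^*)$ is defined on $\Omega$, hence on $X$. We show that $q$ is finite. The translates of the affine chart $O=\{f^k\neq0\}$ cover $\PP(W'^*)$, and $q^{-1}(O)=\Omega$, so it suffices to consider $\Omega\to O$. A strictly dominant one-parameter subgroup of $T$ contracts $\Omega$ to $z=(1,0)$, and $O$ to $q(z)$. By the graded Nakayama lemma, we only have to show that the fiber $F=q^{-1}(q(z))$ is reduced to $z$.

Otherwise $T$ has a fixed point in the projective variety $(F\setminus\{z\})/\C^*$, so $F$ contains a closed irreducible $T$-stable curve. This curve is affine, and closed in $X$. Since $\Sigma$ is linearly independent, at most one $t_\sigma$ is non-zero on it. So it lies in one of the complete varieties $Y_{\{\sigma\}}$, which is absurd. Thus $X$ is complete, and so wonderful.

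\smallskip\noindent
{\em Step 3: the spherical system.} The closed orbit of $X$ is $Y_\emptyset=G/P_-$, and the weights of its normal space at $z$ are the elements of $\Sigma$. So the system of $X$ has the form $(I,\Sigma,\A_X)$, with some pairing $c_X$. For $\alpha\in\Sigma\cap S$, restriction to $Y_{\{\alpha\}}$ identifies $\A_X(\alpha)$ with $\A(\alpha)$. By \S\ref{s:wonderful}, $c_X(D_\alpha^\pm,\sigma)$ can be computed on $Y_{\{\alpha,\sigma\}}$, where it equals $c(D_\alpha^\pm,\sigma)$. Now a functional with value $1$ on $\alpha$ occurs as many times in $\A$ as in $\A(\alpha)$, and likewise for $\A_X$. By (A3), there is a bijection $\A_X\to\A$ that respects the pairings.
\end{proof}

In particular the three realizability statements of \cite[\S4, Theorems~5.3.1 and~6.1.1]{BP14} hold with no assumption on quotients or localizations, and the reduction to primitive systems follows.

The proof is effective. Starting from the varieties $Y_\Gamma$, one finds $\theta$ by solving finitely many linear systems. The Lie algebra of a generic stabilizer then consists of the $\xi\in\g$ such that $\theta(\xi)$ vanishes at a fixed point of $U\times(\C^*)^\Sigma$.

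\section{Quotients of higher defect}\label{s:defect}

\subsection{The generic stabilizer}

The {\em defect} of a wonderful variety with generic stabilizer $H$ is the rank $\mathrm d(H)$ of the character group of $H$. It equals $\dim Z(L_H)$, where $L_H$ is a Levi subgroup of $H$. Recall also that $H$ has finite index in its normalizer, and that $\fh$ is its own normalizer.

Let $H\subset K$ be generic stabilizers of wonderful varieties, with $K$ minimal such that $K/H$ is connected and not a point. By \cite[\S2.3.5]{BL11}, either $H^u\supsetneq K^u$, or $H\supseteq K^r$, or the inclusion is {\em of type $(\mathscr L)$}. The last case means that $H^u\subsetneq K^u$, that $\fk^u/\fh^u$ is a simple $H$-module, and that $L_K=L_HC$ for suitable Levi subgroups, where $C=Z(L_K)^\circ$.

Let $\s/\Delta'$ be a minimal quotient of higher defect, with its localizations $\s_0,\ldots,\s_k$, as in \cite[Definition~5.3.1]{BP14}. Realize $\s$ by a variety $X$. Luna's dictionary \cite[\S3]{Lu01} translates that definition as follows. There is a morphism $X\to Y$ with connected fibers onto a wonderful variety with system $\s/\Delta'$, and the $k+1$ distinct orbit closures $X_i\subset X$ with systems $\s_i$ map onto $Y$. Let $K$ be the stabilizer of a point of the open orbit of $Y$, and let $H$, $H_i$ be the stabilizers of points $x$, $x_i$ above it in the open orbits of $X$, $X_i$. Then
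\[
\mathrm d(H_i)=\mathrm d(K)=\mathrm d(H)+k,
\]
and the inclusions of $H$ and of the $H_i$ in $K$ are minimal of type $(\mathscr L)$. For the last point, the combinatorial condition $(\mathscr L)$ says that $K\subseteq HQ^r$ for a parabolic subgroup $Q$ minimal over $H$. This gives $H^u\subseteq K^u$ and $K=HK^r$, which rules out the two other cases; likewise for $H_i$.

\begin{theorem}
After conjugating the $H_i$ in $K$, there is a decomposition of $L_K$-modules $\fk^u=V\oplus W_0\oplus\ldots\oplus W_k$, where the $W_i$ are simple and isomorphic as $L_H$-modules and $C$ acts on $W_i$ by a character $\gamma_i$, such that:
\begin{enumerate}
\item $\fh^u$ is a co-simple $L_H$-submodule of $\fk^u$ containing $V$ and no $W_i$;
\item $L_K=L_HC$, and $Z(L_H)^\circ$ is the identity component of the subgroup of $C$ where $\gamma_0=\ldots=\gamma_k$;
\item $\gamma_0-\gamma_1,\ldots,\gamma_0-\gamma_k$ are linearly independent;
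\item $H_i=L_KH_i^u$ and $\fh_i^u=V\oplus\bigoplus_{j\neq i}W_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q\colon\fk^u\to\fk^u/\fh^u$ be the projection. Its target is a simple $L_H$-module. The submodule $\fh^u+[\fk^u,\fk^u]$ is proper because $\fk^u$ is nilpotent, so $q$ kills $[\fk^u,\fk^u]$. Let $V$ be the sum of the kernels of $q$ on the weight spaces of $C$. Let $\gamma_0,\ldots,\gamma_l$ be the weights of the spaces not killed by $q$, and choose in each an $L_H$-stable complement $W_j$ of the kernel. Then $\fk^u=V\oplus\bigoplus W_j$ as $L_K$-modules, $V\supseteq[\fk^u,\fk^u]$, and $q$ is bijective on each $W_j$. For $a\in\PP^l$ put
\[
\fm_a=V\oplus\Big\{\sum w_j\;\Big|\;w_j\in W_j,\ \sum a_jq(w_j)=0\Big\}.
\]
These are co-simple $L_H$-submodules, stable under $K^u$. So $K$ permutes them through the diagonal action of $C$ on $\PP^l$. We have $\fh^u=\fm_e$ for $e=(1:\ldots:1)$. The stabilizer of $e$ in $C$ is defined by $\gamma_0=\ldots=\gamma_l$. It contains $Z(L_H)^\circ$ and normalizes $H$, so its identity component is $Z(L_H)^\circ$. In particular $\dim Ce=k$. For (1), (2) and (3), it remains to show that $C$ has an open orbit in $\PP^l$, so that $l=k$.

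For $a$ in a neighborhood of $e$, the subalgebra $\fl_H+\fm_a$ is spherical and is its own normalizer. Such subalgebras form finitely many $G$-conjugacy classes \cite[Corollary~3.2]{AB05}. In each class, those contained in $\fk$ form finitely many $K$-orbits, because a spherical subgroup has finitely many fixed points in $G/K$. Indeed, $Y$ has a finite equivariant map to the projective space of a simple module, given by the sum of its colors, and the eigenspaces of a spherical subgroup in a simple module are lines \cite{VK78}. So finitely many $C$-orbits cover a neighborhood of $e$, as required.

We prove (4). Since $H_i\subset K$ has type $(\mathscr L)$ and the defects are equal, we may assume $H_i=L_KH_i^u$. Consider, in the fiber of $X\to Y$ through $x$, the points whose isotropy algebra contains some $\fm_a$. They form a closed set, since $\PP^k$ is complete. This set contains the dense orbit $Kx$, hence also $x_i$. So $\fm_a\subseteq\fh_i^u\subsetneq\fk^u$ for some $a$, and $\fh_i^u=\fm_a$. As $C$ fixes $a$, it is one of the $k+1$ coordinate points. The $H_i$ have different sets of spherical roots, so they give different points, and (4) holds after renumbering the $W_j$.
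\end{proof}

With Theorem~\ref{thm:main}, this gives \cite[Theorem~5.3.1]{BP14} without its hypotheses of spherical closedness.

\end{document}
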